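\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bN{{\mathbb N}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\bs{\mathbf{s}}
\def\fm{\mathfrak{m}}
\def\hI{\widehat{I}}
\def\hJ{\widehat{J}}
\def\hm{\widehat{\mathfrak m}}
\def\cp{\operatorname{Cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Classification and uniqueness of regular representations]{Regular representations of diffusions with discontinuous scale: classification and uniqueness}
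\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An increasing function $\bs$ and a measure $\fm$ on an interval $I$ define a Dirichlet form in the wide sense. Under two extra hypotheses, Li constructed a canonical regular representation of this form and stated that every other one is homeomorphic to it outside a polar set. We show that this statement fails in general, and we solve the underlying uniqueness problem for all Dirichlet forms: the regular representation is unique up to homeomorphism if and only if the domain of the form consists of bounded functions. We also classify the regular representations of every Dirichlet form. In particular, a quasi-regular form on a locally compact space is regular as soon as it has measurable cutoff functions. For an arbitrary triple $(I,\bs,\fm)$ both results become explicit. The representations are the continuous injections satisfying a local finiteness condition and a series test, and their number is one or the continuum, according to a lower bound on the speed measure.
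\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Although the title speaks of diffusions, the two central theorems of this paper hold for every symmetric Dirichlet form. Diffusions supply the question. Sch\"utze \cite{S79} observed that a discontinuous scale function leads to a Markov process which becomes strong Markov only after its state space is changed, and Li \cite{L23} described such changes as \emph{regular representations} of a Dirichlet form. We ask which changes are possible, and when there is only one. Our terminology is that of \cite{FOT11,CF12}.

How much of the topology of the state space does a Dirichlet form remember? Fukushima \cite{F71a} proved, by the Gelfand transform, that every Dirichlet form has a regular representation, and in \cite{F71b} that any two of them are \emph{quasi-homeomorphic}. Chen, Ma and R\"ockner \cite{CMR94} identified the quasi-regular forms as those quasi-homeomorphic to a regular one. See \cite{HKT12} for further work on the Gelfand transform. A quasi-homeomorphism controls the topology only outside open sets of small capacity, and one hopes for more when points have positive capacity.

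Li \cite{L23} considered the form associated to a triple $(I,\bs,\fm)$, where $I$ is an interval, $\bs$ is merely increasing, and $\fm$ need not have full support. Under two hypotheses, named (DK) and (DM), he found a \emph{canonical} regular representation on a set $\hI\subset\bR$ with a speed measure $\hm$. His uniqueness theorem \cite[Theorem~3.6]{L23} states that every regular representation is, after removal of a polar set, a homeomorphic image of the canonical one. The assertion also appears in \cite{L22} and in the abstract of the journal article \cite{L24}. It is not correct in this generality: Example~\ref{EXcircle} gives a diffusion on $[0,1)$ with a regular representation on the circle in which no point is polar.

We determine the exact range of validity of the uniqueness theorem and extend it to all Dirichlet forms. Theorem~\ref{THMunique} shows that for an arbitrary Dirichlet form $(\sE,\sF)$,
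\[
\text{the regular representation is unique up to homeomorphism}\iff \sF\subset L^\infty .
\]
The substance is the necessity. (Boundedness of all functions of finite energy is familiar from the canonically compactifiable graphs of \cite{GHKLW15}.) For a triple $(I,\bs,\fm)$, with neither (DK) nor (DM) assumed, the condition reads
\begin{equation}\label{eq:U}
\inf_{x\in\hI}\hm([x-a,x+a])>0\quad\text{for some }a>0. \tag{U}
\end{equation}
If \eqref{eq:U} holds, Li's conclusion is true and no polar set has to be removed. If \eqref{eq:U} fails, there are continuum many regular representations, no two of which become homeomorphic after removal of polar sets (Theorem~\ref{THMunique1}). The second case includes the Ornstein--Uhlenbeck process and every diffusion with an entrance boundary.

Since uniqueness may fail, one wants a list of all regular representations. Theorem~\ref{THMclass} provides it. The image of a regular form under a quasi-continuous injection is regular exactly when the image measure has full support and the image form has cutoff functions. These need not be continuous, and no density in the energy norm is assumed. As a consequence, on a locally compact space,
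\[
\text{regular}\iff\text{quasi-regular with cutoff functions}.
\]
The closest earlier result known to us is that the form of a symmetric diffusion on the line is regular if and only if its symmetrizing measure is Radon \cite[\S7]{L21}. Our proof is a duality argument. It uses the fact, due to Fukushima \cite{F99}, that a functional which is continuous for both the energy norm and the uniform norm is a signed measure charging no polar set. For a triple the criterion becomes a series test (Theorem~\ref{THMclass1}). We do not revisit the Ray--Knight compactification of \cite[\S4]{L23}, whose construction does not use the uniqueness theorem.

In \S\ref{SEC2} we define the form of an arbitrary triple and give the counterexample. The classification is proved in \S\ref{SEC3} and the uniqueness criterion in \S\ref{SEC4}. Examples are collected in \S\ref{SEC5}. The appendix proves the version of Fukushima's result that we need.

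\subsection*{Notations}
All state spaces are locally compact separable metric spaces. We write $E_\Delta=E\cup\{\Delta\}$ for the one-point compactification, with $\Delta$ isolated if $E$ is compact. Functions in $C_c(E)$ and $C_\infty(E)$ (continuous with compact support, respectively vanishing at infinity) take the value $0$ at $\Delta$. For a form $(\sE,\sF)$ on $L^2(E,\fm)$ we put $\|f\|:=\sE_1(f,f)^{1/2}$ and $\sF_b:=\sF\cap L^\infty(E,\fm)$. We always exclude $\sF=\{0\}$. The $1$-capacity is denoted by $\cp$, and \emph{polar} means of capacity zero. Finally, $T_af:=(-a)\vee f\wedge a$.

\section{Dirichlet forms associated to arbitrary triples}\label{SEC2}

\subsection{D-spaces}

A \emph{D-space} $(E,\fm,\sE,\sF)$ consists of a Radon measure $\fm$ on $E$ and a closed Markovian symmetric form on $L^2(E,\fm)$, not necessarily densely defined. An \emph{isomorphism} of two D-spaces is an algebra isomorphism $\sF_b\to\sF'_b$ preserving the $L^\infty$-norm, the $L^2$-norm and the energy. A D-space is \emph{regular} if $\fm$ has full support and $\sF\cap C_c(E)$ is dense both in $(\sF,\|\cdot\|)$ and in $(C_c(E),\|\cdot\|_\infty)$. A \emph{regular representation} of a D-space is a regular D-space isomorphic to it. One always exists \cite{F71a}.

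We use the following standard facts about a regular D-space; see \cite[Theorem~1.4.2, \S2.1 and Lemma~2.2.7]{FOT11}.
\begin{itemize}
\item[(P1)] Every $f\in\sF$ has a quasi-continuous Borel version $\tilde f$, and $\cp(|\tilde f|\geq\lambda)\leq\lambda^{-2}\|f\|^2$. If $f_n\to f$ in $\sF$, then $\tilde f_n\to\tilde f$ q.e.\ along a subsequence. An a.e.\ inequality between quasi-continuous functions holds q.e.
\item[(P2)] For compact $K$, $\cp(K)=\inf\{\|u\|^2:u\in\sF\cap C_c(E),\ 1_K\leq u\leq1\}$.
\item[(P3)] In $\sF$, $T_af\to f$ as $a\uparrow\infty$ and $T_af\to0$ as $a\downarrow0$. If $f_n\to f$ and $|f|\leq a$, then $T_af_n\to f$.
\end{itemize}
Put $c(x):=\cp(\{x\})$. By (P2) and the Markovian property,
\begin{equation}\label{eq:point}
c(x)f(x)^2\leq\|f\|^2,\qquad f\in\sF\cap C_c(E).
\end{equation}
The following closed set will play an important role:
\begin{equation}\label{eq:Z}
Z:=\Big\{x\in E:\inf_{y\in V}c(y)=0\text{ for every neighbourhood }V\text{ of }x\Big\}.
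\end{equation}

\subsection{The canonical representation}\label{SEC22}

Let $-\infty\leq l<r\leq\infty$. Let $\bs$ be a non-constant increasing real function on $(l,r)$, and let $\fm$ be a measure on $[l,r]$ that is Radon on $(l,r)$. Put $\bs(l):=\bs(l+)$ and $\bs(r):=\bs(r-)$. As in \cite{L23}, an endpoint is \emph{reflecting} if $\bs$ is finite there and $\fm$ is finite on a neighbourhood of it in $[l,r]$. The interval $I$ is $(l,r)$ together with the reflecting endpoints.

Let $\hJ$ be $(\bs(l),\bs(r))$ together with the images of the reflecting endpoints, and let $\Gamma$ be the set of finite endpoints of $\hJ$ that do not belong to $\hJ$. Denote by $H$ the space of locally absolutely continuous functions $h$ on $\hJ\cup\Gamma$ with $h'\in L^2(dx)$ and $h=0$ on $\Gamma$. The form associated to $(I,\bs,\fm)$ is
\begin{equation}\label{eq:form}
\begin{aligned}
\sF&:=\{f\in L^2(I,\fm):f=h\circ\bs\ \ \fm\text{-a.e. for some }h\in H\},\\
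\sE(f,f)&:=\inf\Big\{\frac12\int h'(x)^2dx:h\in H,\ f=h\circ\bs\ \ \fm\text{-a.e.}\Big\}.
\end{aligned}
\end{equation}
Under (DK) and (DM) this is the form studied in \cite{L23}, by Lemma~2.7 and Theorem~3.1 there. The first hypothesis excludes killing inside, and the second ensures that the image of $\fm$ has full support in the closed range of $\bs$. We assume neither.

Let $\hm$ be the restriction of $\fm|_I\circ\bs^{-1}$ to $\hJ$. It is Radon on $\hJ$, because the preimage of a compact subset of $\hJ$ stays away from the non-reflecting endpoints. It is non-zero because $\sF\neq\{0\}$. Let $\hI$ be its support in $\hJ$. For $h\in H$ we have $h\circ\bs=0$ $\fm$-a.e.\ if and only if $h=0$ on $\hI$. Hence $h\circ\bs\mapsto h|_{\hI}$ identifies \eqref{eq:form}, with its products and its three norms, with
\[
\widehat\sF:=H|_{\hI}\cap L^2(\hI,\hm),\qquad
\widehat\sE(f,f):=\inf\Big\{\frac12\int h'(x)^2dx:h\in H,\ h|_{\hI}=f\Big\}.
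\]
This is the trace form of Brownian motion on $\hJ$ with respect to $\hm$, so it is a regular Dirichlet form on $L^2(\hI,\hm)$ \cite[Corollary~5.2.10]{CF12}. Thus \eqref{eq:form} defines a D-space, and $(\hI,\hm,\widehat\sE,\widehat\sF)$ is a regular representation of it. As in \cite{L23}, we call this representation \emph{canonical}.

\begin{lemma}\label{LMcap}
In the canonical representation $Z=\emptyset$. Moreover, $\inf_{\hI}c>0$ if and only if \eqref{eq:U} holds.
\end{lemma}
\begin{proof}
Put $v_a(x):=\hm([x-a,x+a])\in(0,\infty]$ for $x\in\hI$. For $h\in H$ and $|y-x|\leq a$ we have $h(x)^2\leq2h(y)^2+2a\int h'^2$. Taking the infimum over $y$, and then over the extensions $h$ of $f$, gives
\begin{equation}\label{eq:sob}
f(x)^2\leq\max\{2/v_a(x),\,4a\}\,\|f\|^2,\qquad f\in\widehat\sF .
\end{equation}
So $c(x)\geq\min\{v_a(x)/2,1/(4a)\}$ by (P2). A bounded subset of $\hI$ is covered by finitely many open intervals of length $a$ and positive $\hm$-measure. Hence $v_a$ is bounded away from $0$ on bounded sets. Therefore $Z=\emptyset$, and \eqref{eq:U} implies $\inf c>0$.

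If \eqref{eq:U} fails, then for each $n$ there are points $x\in\hI$ with $v_n(x)<1/n$ and $|x|$ arbitrarily large. Choose one with $[x-n,x+n]\subset\hJ$. The test function $y\mapsto(1-|y-x|/n)^+$ gives $c(x)\leq2/n$.
\end{proof}

\subsection{A representation on the circle}

The next example is locally modelled on the one-sided singular points of \cite{LY19}.

\begin{example}\label{EXcircle}
Let $I=[0,1)$, let $\fm$ be Lebesgue measure and let $\bs(x)=x/(1-x)$. This is an instance of \cite[Example~3.8]{L23}, and (DK) and (DM) hold. Here $\bs$ is a homeomorphism onto $\hI=[0,\infty)$, the form is regular on $[0,1)$, and
\[
\sE(f,f)=\frac12\int_0^1(1-x)^2f'(x)^2dx .
\]
Now give the set $[0,1)$ the topology of the circle $\bT=\bR/\bZ$. Lipschitz functions belong to $\sF$, so $\sF\cap C(\bT)$ is dense in $C(\bT)$. The functions $e_n(x):=(1-n(1-x))^+$ satisfy $\|e_n\|^2=1/(2n)$. Hence each $f\in\sF\cap C_c([0,1))$ is the limit in $\sF$ of $f+f(0)e_n\in C(\bT)$. Thus $(\bT,\fm,\sE,\sF)$ is a regular representation.

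By \eqref{eq:sob} and (P2), no point of $\bT$ is polar. So the only polar set is empty, and $\bT$ is not homeomorphic to $[0,\infty)$. This contradicts \cite[Theorem~3.6]{L23}.
\end{example}

\begin{remark}
The proof in \cite{L23} uses a third representation $\tilde I$ and a continuous map $\widehat\gamma:\tilde I\to\hI$ obtained from an inclusion $C_\infty(\hI)\subset C_\infty(\tilde I)$. Such an inclusion only gives a map into $\hI_\Delta$. In the example one can take $\tilde I=[0,1]$, and then $\widehat\gamma(1)=\Delta$.
\end{remark}

\section{Classification of regular representations}\label{SEC3}

Isomorphic D-spaces have the same regular representations. So in this section and the next, $(E,\fm,\sE,\sF)$ is an arbitrary \emph{regular} D-space, unless a triple is specified.

\subsection{Representing maps}

A \emph{quasi-continuous injection} of $E$ into $E'$ is an injective Borel map $j:E\setminus N\to E'$, with $N$ Borel and polar, such that $\varphi\circ j$ is quasi-continuous for every $\varphi\in C_\infty(E')$. By (P1), two such maps that agree a.e.\ agree q.e. By the Lusin--Souslin theorem \cite[Theorem~15.1]{K95}, $j$ maps Borel sets to Borel sets. Hence, with $\fm':=\fm\circ j^{-1}$, the map $\varphi\mapsto\varphi\circ j$ is unitary from $L^2(E',\fm')$ onto $L^2(E,\fm)$. The \emph{image form} is
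\[
\sF':=\{\varphi\in L^2(E',\fm'):\varphi\circ j\in\sF\},\qquad
\sE'(\varphi,\varphi):=\sE(\varphi\circ j,\varphi\circ j).
\]

\begin{definition}
A quasi-continuous injection is a \emph{representing map} if $(E',\fm',\sE',\sF')$ is a regular D-space.
\end{definition}

Fukushima's theorem (\cite{F71b}, \cite[Theorem~A.4.2]{FOT11}) states that every isomorphism between regular D-spaces is induced by a capacity preserving quasi-homeomorphism. Thus the regular representations are exactly the images under representing maps, and every representing map $j$ agrees q.e.\ with such a quasi-homeomorphism. In particular:
\begin{itemize}
\item[(P4)] The complement of the range of $j$ is polar, and $j$ has a q.e.\ inverse which is a representing map. Moreover, $j$ restricts to a capacity preserving bijection between the non-polar points of $E$ and those of $E'$.
\end{itemize}

The next lemma is the part of Li's uniqueness theorem that always survives; compare \cite[Lemma~3.5]{L23}.

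\begin{lemma}\label{LMcont}
If $Z=\emptyset$, then every representing map is defined and continuous on all of $E$.
\end{lemma}
\begin{proof}
Only the empty set is polar. By \eqref{eq:point}, a sequence in $\sF\cap C_c(E)$ that converges in $\sF$ converges locally uniformly. So every quasi-continuous function in $\sF$ is continuous. This applies to $\varphi\circ j$ for $\varphi\in\sF'\cap C_c(E')$, and these $\varphi$ generate the topology of $E'$.
\end{proof}

\subsection{The cutoff criterion}

The following lemma is a variant of a result of \cite{F99}. A short proof is given in Appendix~\ref{APPA}.

\begin{lemma}\label{LMmeasure}
Let $\ell$ be a continuous linear functional on $\sF$ with $|\ell(f)|\leq C\|f\|_\infty$ for $f\in\sF_b$. Then there is a finite signed measure $\mu$ on $E$ such that $|\mu|$ charges no Borel polar set and $\ell(f)=\int\tilde f\,d\mu$ for all $f\in\sF_b$.
\end{lemma}

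\begin{theorem}\label{THMclass}
A quasi-continuous injection $j$ of $E$ into $E'$ is a representing map if and only if the following hold:
\begin{itemize}
\item[\rm(R1)] $\fm(j^{-1}(U))>0$ for every non-empty open set $U\subset E'$.
\item[\rm(R2)] Whenever $K\subset U\subset E'$ with $K$ compact and $U$ open, there is $u\in\sF$ with $u=1$ a.e.\ on $j^{-1}(K)$ and $u=0$ a.e.\ outside $j^{-1}(U)$.
\end{itemize}
\end{theorem}
\begin{proof}
Necessity is clear. Assume (R1) and (R2). By (R2), $\fm'$ is Radon. By (R1), $\varphi\mapsto\varphi\circ j$ is an isometry of $C_\infty(E')$ onto a closed subspace $L$ of $L^\infty(E,\fm)$. Put
\[
d(f):=\inf_{g\in L}\|f-g\|_\infty,\qquad D_\varepsilon:=\{f\in\sF_b:d(f)<\varepsilon\}.
\]
Note that $d$ is a seminorm and that $d(T_af)\leq d(f)$.

\emph{Step 1: $L$ lies in the $L^\infty$-closure of $\sF_b$.}
It suffices to consider $\varphi\in C_\infty(E')$ with $0\leq\varphi\leq1$. For $1\leq k\leq n$, apply (R2) to $\{\varphi\geq k/n\}\subset\{\varphi>(k-1)/n\}$. We obtain a function $u_k$, which we may take with values in $[0,1]$. Then $\|\varphi\circ j-n^{-1}\sum_ku_k\|_\infty\leq1/n$.

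\emph{Step 2: $D_\varepsilon$ is dense in $\sF$ for every $\varepsilon>0$.}
Suppose not. Since $D_\varepsilon$ is convex and symmetric, the Hahn--Banach theorem gives a non-zero continuous linear functional $\ell$ on $\sF$ that is bounded on $D_\varepsilon$. By homogeneity,
\[
|\ell(f)|\leq Cd(f)\leq C\|f\|_\infty,\qquad f\in\sF_b .
\]
Let $\mu$ be the measure of Lemma~\ref{LMmeasure}. Given $\varphi\in C_\infty(E')$, Step~1 provides $f_n\in\sF_b$ with $\|f_n-\varphi\circ j\|_\infty\leq1/n$. By (P1), $|\tilde f_n-\varphi\circ j|\leq1/n$ q.e., hence $|\mu|$-a.e. Since $d(f_n)\leq1/n$,
\[
\int\varphi\circ j\,d\mu=\lim_n\ell(f_n)=0 .
\]
So $\mu\circ j^{-1}=0$. As $j$ is injective and maps Borel sets to Borel sets, $\mu=0$. Then $\ell$ vanishes on the dense subspace $\sF_b$, a contradiction.

Combining this with (P3), we see that every $f\in\sF_b$ is a limit in $\sF$ of elements of $D_\varepsilon$ bounded by $\|f\|_\infty$.

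\emph{Step 3: for $g_0\in D_\varepsilon$ there is $g\in\sF\cap L$ with $\|g-g_0\|\leq2\varepsilon$ and $\|g-g_0\|_\infty\leq4\varepsilon$.}
Put $\varepsilon_n:=2^{-n}\varepsilon$, and suppose that $g_n\in D_{\varepsilon_n}$ has been constructed. Some element of $L$ is at $L^\infty$-distance less than $\varepsilon_n$ from $g_n$. Approximating it by Step~1, we find $h\in\sF_b$ with
\[
\|g_n-h\|_\infty<\varepsilon_n,\qquad d(h)<\varepsilon_n/4 .
\]
By Step~2 there is $k\in D_{\varepsilon_n/4}$ with $\|k\|_\infty\leq\varepsilon_n$ and $\|k-(g_n-h)\|\leq\varepsilon_n$. Then $g_{n+1}:=h+k$ satisfies
\[
g_{n+1}\in D_{\varepsilon_{n+1}},\qquad\|g_{n+1}-g_n\|\leq\varepsilon_n,\qquad\|g_{n+1}-g_n\|_\infty\leq2\varepsilon_n .
\]
So $g_n$ converges in both norms. Its limit $g$ obeys the required bounds and has $d(g)=0$, that is, $g\in L$.

By Steps 1 and 3, $\sF'\cap C_\infty(E')$ is dense in $C_\infty(E')$. By Steps 2 and 3, it is dense in $\sF'$. For $\varphi$ in this space, $\varphi-T_a\varphi$ has compact support and tends to $\varphi$ in both norms as $a\downarrow0$. Hence the image form is regular.
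\end{proof}

\begin{corollary}\label{CORreg}
Let $(\sE',\sF')$ be a Dirichlet form on $L^2(E',\fm')$, where $E'$ is a locally compact separable metric space and $\fm'$ has full support. It is regular if and only if it is quasi-regular and, for all compact $K$ and open $U\supset K$, some $u\in\sF'$ equals $1$ a.e.\ on $K$ and $0$ a.e.\ outside $U$.
\end{corollary}
\begin{proof}
A quasi-regular form is the image of a regular form under a quasi-homeomorphism (\cite{CMR94}, \cite[Theorem~1.4.3]{CF12}), so Theorem~\ref{THMclass} applies. The converse is standard.
\end{proof}

The next corollary is our tool for building representations. It is the Gelfand construction of \cite{F71a}, with separation of points in place of density in $\sF$.

\begin{corollary}\label{CORgen}
Let $g_1,g_2,\dots$ be bounded quasi-continuous Borel functions in $\sF$. Suppose that $j:=(g_i)_i:E\to\bR^{\bN}$ is injective and non-zero outside a polar set. Let $Q$ be the support of $\fm\circ j^{-1}$. Then $Q$ is compact and $j$ is a representing map into $E':=Q\setminus\{0\}$. The functions $\varphi\circ j$, $\varphi\in C_\infty(E')$, form the closed subalgebra of $L^\infty$ generated by the $g_i$.
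\end{corollary}
\begin{proof}
The set $Q$ is closed in a product of compact intervals. The function $\operatorname{dist}(j(\cdot),Q)$ is quasi-continuous and vanishes a.e., hence q.e. So $j$ is a quasi-continuous injection into $E'$, and (R1) holds. By the Stone--Weierstrass theorem, the polynomials in the coordinates without constant term are dense in $C_\infty(E')$. This gives the last assertion. Given $K\subset U$, take such a polynomial $p$ with $p>2$ on $K$ and $p<1$ outside $U$. Then $p\circ j\in\sF_b$, and $u:=(p\circ j-1)^+\wedge1$ verifies (R2).
\end{proof}

We say that this representation is \emph{generated} by the $g_i$.

\subsection{Regular representations of a triple}

Return to the canonical representation of \S\ref{SEC22}. Let $\rho$ be a metric for the topology of $E'_\Delta$. Extend a map $j:\hI\to E'$ to the closed set $\hI\cup\Gamma\subset\bR$ by putting $j:=\Delta$ on $\Gamma$. For $\varepsilon>0$ define
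\[
W_\varepsilon(j):=\sup\sum_k\frac1{y_k-x_k}.
\]
The supremum is over finite families of disjoint non-empty intervals $(x_k,y_k)$ with endpoints in $\hI\cup\Gamma$ and $\rho(j(x_k),j(y_k))\geq\varepsilon$.

\begin{theorem}\label{THMclass1}
For any triple $(I,\bs,\fm)$, the regular representations of \eqref{eq:form} are exactly the images of the canonical one under the injections $j:\hI\to E'$ with dense range such that
\begin{itemize}
\item[\rm(i)] $\hm(j^{-1}(K))<\infty$ for every compact $K\subset E'$;
\item[\rm(ii)] $W_\varepsilon(j)<\infty$ for every $\varepsilon>0$.
\end{itemize}
Every such $j$ is continuous, and $E'\setminus j(\hI)$ is the largest polar subset of $E'$.
\end{theorem}
\begin{proof}
Let $j$ be a representing map. By Lemmas~\ref{LMcap} and~\ref{LMcont}, it is defined and continuous on $\hI$. The last assertion follows from (P4). The range is dense and (i) holds, because the image measure is Radon with full support.

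To prove (ii), note that the set of pairs $(p,q)\in E'_\Delta\times E'_\Delta$ with $\rho(p,q)\geq\varepsilon$ is compact. So there are $\varphi_1,\dots,\varphi_n\in\sF'\cap C_c(E')$ with $\sum_i(\varphi_i(p)-\varphi_i(q))^2\geq1$ for all these pairs. Choose $h_i\in H$ equal to $\varphi_i\circ j$ on $\hI\cup\Gamma$. For intervals as in the definition of $W_\varepsilon$, the Cauchy--Schwarz inequality gives
\[
\frac1{y_k-x_k}\leq\sum_i\int_{x_k}^{y_k}h_i'(x)^2dx .
\]
Summing over $k$ yields $W_\varepsilon(j)\leq\sum_i\int h_i'^2<\infty$.

Conversely, let $j$ be as in the statement. Condition (ii), applied to single intervals, shows that $j$ is uniformly continuous on $\hI\cup\Gamma$. Since its range is dense, (R1) holds. To check (R2) we may assume that $U$ is relatively compact. The sets
\[
A:=j^{-1}(K),\qquad B:=(\hI\cup\Gamma)\setminus j^{-1}(U)
\]
are closed in $\bR$ and disjoint, and we may assume $A\neq\emptyset$. Let $h$ be $1$ on $A$ and $0$ on $B$. Extend it by affine interpolation to the bounded components of $\bR\setminus(A\cup B)$, and by its boundary value to the unbounded ones.

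Call a component a \emph{crossing} if it has one endpoint in $A$ and the other in $B$. With $\varepsilon:=\rho(K,E'_\Delta\setminus U)>0$, the reciprocal lengths of the crossings sum to at most $W_\varepsilon(j)$. In particular, the crossings form a locally finite family. An interval meeting both $A$ and $B$ contains a crossing, so $h$ is constant on each component of the complement of the crossings. Thus $h$ is continuous and piecewise affine, and $\int h'^2\leq W_\varepsilon(j)$. Also $h=0$ on $\Gamma$, and $\int h^2d\hm\leq\hm(j^{-1}(U))<\infty$ by (i). So $h|_{\hI}\in\widehat\sF$ verifies (R2), and Theorem~\ref{THMclass} applies.
\end{proof}

\section{Uniqueness of regular representations}\label{SEC4}

There are several natural notions of uniqueness.

\begin{definition}
Two regular representations on $E'$ and $E''$ are \emph{homeomorphic} if the second is the image of the first under a homeomorphism $\psi:E'\to E''$. They are \emph{essentially homeomorphic} if the same holds for a homeomorphism $\psi:E'\setminus N'\to E''\setminus N''$, with $N'$ and $N''$ polar. Two representing maps $j'$ and $j''$ are \emph{essentially equivalent} if $\psi\circ j'=j''$ q.e.\ for some $\psi$ of the second kind.
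\end{definition}

The notion in \cite[Theorem~3.6 and Corollary~3.7]{L23} is essential homeomorphism.

\begin{lemma}\label{LMbounded}
The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\sF\subset L^\infty(E,\fm)$;
\item[\rm(b)] $\|f\|_\infty\leq C\|f\|$ for some $C$ and all $f\in\sF_b$;
\item[\rm(c)] $\inf_Ec>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The closed graph theorem gives (a)$\Rightarrow$(b), and truncation gives the converse. By (P2), (b) implies $c\geq C^{-2}$. By \eqref{eq:point} and regularity, (c) implies (b).
\end{proof}

The equivalence of (a) and (b) does not use regularity. Hence (a) is invariant under isomorphisms of D-spaces.

\subsection{Continuum many representations}

Fix a countable base $(V_k)_{k\geq1}$ of relatively compact open subsets of $E$. For each pair with $\overline{V_k}\subset V_{k'}$, choose $f\in\sF\cap C_c(E)$ with $1_{V_k}\leq f\leq1_{V_{k'}}$, and list these functions as $(f_i)$.

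Fix also a bijection $n\mapsto(k(n),p(n))$ of $\bN=\{1,2,\dots\}$ onto $\bN^2$. Let $\mathcal S$ be the family of the sets $\{n:p(n)\in P\}$, $P\subset\bN$. It has the cardinality of the continuum. Two distinct members can be named $S$ and $T$ in such a way that
\begin{equation}\label{eq:ST}
\text{for every }k\text{ there is }n\in S\setminus T\text{ with }k(n)=k .
\end{equation}

We treat separately the cases where the set $Z$ of \eqref{eq:Z} is polar and non-polar. In the first case we attach remote points of small capacity to a fixed point, as in Example~\ref{EXcircle}.

\begin{lemma}\label{LMpolar}
If $Z$ is polar and $\sF\not\subset L^\infty$, then there are continuum many regular representations, no two of which are essentially homeomorphic.
\end{lemma}
\begin{proof}
By Theorem~\ref{THMclass}, the identity is a representing map of $E$ into the open set $E\setminus Z$. In view of (P4), we may therefore assume $Z=\emptyset$. Then $c$ is bounded away from $0$ on compact sets, while $\inf c=0$ by Lemma~\ref{LMbounded}.

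Fix $o\in E$ and $0<a_0<c(o)$. Given $a_{n-1}>0$, use (P2) to choose $x_n\in E$ and $v_n\in\sF\cap C_c(E)$ with
\[
0\leq v_n\leq1,\qquad v_n(x_n)=1,\qquad4\|v_n\|^2\leq a_{n-1}\wedge4^{-n}.
\]
Put $u_n:=(2v_n-1)^+$, and let $K_n$ be its support. Then $u_n(x_n)=1$ and $\|u_n\|\leq2^{-n}$. By \eqref{eq:point}, $c\leq a_{n-1}$ on $K_n$. Choose $0<a_n<2^{-n}\wedge\inf_{K_n}c$. Thus $a_n\downarrow0$ and
\begin{equation}\label{eq:levels}
a_n<c\leq a_{n-1}\quad\text{on }K_n .
\end{equation}
In particular, the $K_n$ are disjoint, form a locally finite family, and do not contain $o$.

For $S\in\mathcal S$, the function $u_S:=\sum_{n\in S}u_n$ is continuous and belongs to $\sF_b$. Consider the functions
\[
g_i:=f_i+f_i(o)u_S .
\]
If $x\notin\{o,y\}$, some $f_i$ equals $1$ at $x$ and $0$ at $o$ and $y$, and for this $i$ we have $g_i=f_i$. Also $g_i(o)=f_i(o)$ for all $i$. So the $g_i$ separate points and have no common zero. They generate a representation $j_S:E\to E_S$.

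Let $y_n\in E$ satisfy $c(y_n)=c(x_n)$. Then $y_n$ leaves every compact set, and $y_n\notin K_q$ for $q\neq n$ by \eqref{eq:levels}. Hence, in $\bR^\bN$,
\begin{equation}\label{eq:limits}
j_S(x_n)\to j_S(o)\ \text{ along }n\in S,\qquad j_S(y_n)\to0\ \text{ along }n\notin S .
\end{equation}

Now let $S,T$ satisfy \eqref{eq:ST}, and suppose that $\psi$ is an essential homeomorphism from $E_S$ to $E_T$. Being continuous outside a polar set, $\psi$ is a representing map. Its domain contains the non-polar points $j_S(x_n)$ and $j_S(o)$. By (P4), $\psi(j_S(x_n))=j_T(y_n)$ for some $y_n$ with $c(y_n)=c(x_n)$. By \eqref{eq:limits}, along the infinite set $S\setminus T$ this sequence tends both to $\psi(j_S(o))\in E_T$ and to $0\notin E_T$. This is impossible.
\end{proof}

In the second case we refine the topology by functions that are discontinuous on a non-polar set.

\begin{lemma}\label{LMnonpolar}
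If $Z$ is not polar, then there are continuum many representing maps, no two of which are essentially equivalent.
\end{lemma}
\begin{proof}
Choose $\delta_1>0$ with $4\delta_1^2<\cp(Z)$. We construct non-negative $u_n\in\sF\cap C_c(E)$ and numbers $0<\delta_{n+1}\leq\delta_n/2$ with $\|u_n\|\leq\delta_n$. At stage $n$ consider the open set
\[
U_n:=V_{k(n)}\cap\Big\{\sum_{i<n}u_i<1\Big\}.
\]
If $U_n\cap Z=\emptyset$, put $u_n:=0$ and $\delta_{n+1}:=\delta_n/2$. Otherwise call $n$ \emph{active}. Then $U_n$ contains points of arbitrarily small capacity. By (P2) we can choose $u_n$ so that the open set $O_n:=U_n\cap\{u_n>3\}$ is non-empty. We then choose $\delta_{n+1}$ with $4\delta_{n+1}^2<\fm(O_n)$.

For active $n$, Chebyshev's inequality shows that
\[
A_n:=O_n\cap\Big\{\sum_{i>n}u_i<1\Big\}
\]
has positive measure. By (P1), the pointwise sum of any subfamily of the $u_n$ is a quasi-continuous element of $\sF$ of norm at most $2\delta_1$. Consequently $Z_0:=Z\cap\{\sum_nu_n<1\}$ is not polar. For $S\in\mathcal S$ put
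\[
w_S:=\Big(\sum_{n\in S}u_n-2\Big)^+\wedge1 .
\]
Then $w_S=0$ on $Z_0$, and $w_S=1_S(n)$ on $A_n$. Let $j_S$ be generated by $w_S$ and the $f_i$.

Let $S,T$ satisfy \eqref{eq:ST}. Suppose that, outside a polar set $N\subset E$, we have $j_S=\psi\circ j_T$ with $\psi$ continuous on $j_T(E\setminus N)$. Pick $z\in Z_0\setminus N$. For each $V_k\ni z$, take $n\in S\setminus T$ with $k(n)=k$. This $n$ is active, because $z\in U_n\cap Z$. So $A_n\setminus N$ is a non-empty subset of $V_k$. We obtain points $z_q\notin N$ with $z_q\to z$, $w_T(z_q)=0$ and $w_S(z_q)=1$. Since $w_S(z)=w_T(z)=0$, we have $j_T(z_q)\to j_T(z)$ but $j_S(z_q)\not\to j_S(z)$. This contradicts the continuity of $\psi$.
\end{proof}

\subsection{Arbitrary homeomorphisms}

Lemma~\ref{LMnonpolar} only rules out homeomorphisms compatible with the representing maps. To rule out all homeomorphisms we use the resolvent $G_1$ as an invariant.

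\begin{lemma}\label{LMstrict}
If $\sF\not\subset L^\infty$, then there are two regular representations that are not homeomorphic.
\end{lemma}
\begin{proof}
Suppose that all regular representations are homeomorphic. Fix a quasi-continuous Borel function $w\in\sF\setminus L^\infty$ with values in $[0,\infty)$.

\emph{Step 1: two properties of all representations.}
Call a representation on $E'$ \emph{stable} if its $1$-resolvent maps $\sF'\cap C_\infty(E')$ into $C_\infty(E')$. A stable representation exists, by the device used in \cite{F71a} for strongly regular spaces. Indeed, take a countable $\mathbb Q$-subalgebra $\mathcal A\subset\sF_b$ that contains the $f_i$ and satisfies $G_1\mathcal A\subset\mathcal A$. Since $G_1$ contracts the $L^\infty$-norm, the representation generated by $\mathcal A$ is stable.

There is also a representation with a polar point, namely the one generated by $w/(1+w)$ and the $f_i$. The first of these functions has essential supremum $1$, so the compact set $Q$ contains a point with first coordinate $1$. This point is not in the range of $j$, and so it is polar by (P4).

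Both properties are preserved by homeomorphisms. Hence all representations are stable, and $E$ has a polar point $p$.

\emph{Step 2: $G_1$ is a multiple of the identity.}
Put $\mathcal C:=\sF\cap C_\infty(E)$, and for $f\in\mathcal C$ let $G_1f$ denote the continuous version. Let $x\in E_\Delta\setminus\{p\}$. Identify $p$ with $x$ in $E_\Delta$, and delete the class of $\Delta$. The quotient map, restricted to $E\setminus\{p\}$, is a continuous injection into the resulting locally compact space, and it satisfies (R1) and (R2). The representation so obtained is stable. Therefore
\begin{equation}\label{eq:glue}
f\in\mathcal C,\quad f(x)=f(p)\quad\Longrightarrow\quad G_1f(x)=G_1f(p).
\end{equation}
The case $x=\Delta$ gives a constant $\kappa$ such that $G_1f(p)=\kappa f(p)$ for all $f\in\mathcal C$. So $G_1f(x)=\kappa f(x)$ whenever $f(x)=f(p)$.

By (P2) there are $e_n\in\mathcal C$ with $e_n(p)=1$ and $\|e_n\|\to0$. After passing to a subsequence, $e_n(x)\to0$ and $G_1e_n(x)\to0$ for a.e.\ $x$. Fix such an $x$ and any $f\in\mathcal C$. For large $n$ put $t_n:=(f(x)-f(p))/(1-e_n(x))$. The function $f+t_ne_n$ takes equal values at $x$ and $p$, so
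\[
G_1f(x)+t_nG_1e_n(x)=\kappa\big(f(x)+t_ne_n(x)\big).
\]
Letting $n\to\infty$ gives $G_1f(x)=\kappa f(x)$. Thus $G_1=\kappa\cdot\mathrm{id}$ on $L^2$, and $\kappa>0$ because $G_1$ is positive and injective.

\emph{Step 3: the remaining case.}
Now $\sF=L^2(E,\fm)$ and $\|f\|^2=\kappa^{-1}\int f^2d\fm$. Hence null sets are polar, and all Borel functions in $L^2$ are quasi-continuous. Infinitely many of the sets $\{q\leq w<q+1\}$, $q\in\bN$, have positive measure. Call them $B_1,B_2,\dots$, and let $B_0$ be the complement of their union. That union has finite measure.

The indicators of the sets $V_k\cap B_n$, $k\geq1$, $n\geq0$, generate a representation on a subset of $\{0,1\}^\bN$, which is totally disconnected. Now add the generator $\sum_{n\geq1}r_n1_{B_n}$, where $(r_n)$ enumerates the rationals in $[1,2]$. Choose $x_n\in B_n$ whose image lies in the new state space. Each of the indicators vanishes at $x_n$ for large $n$. Hence the new state space contains the segment $[1,2]\times\{0\}^\bN$. The two representations are not homeomorphic, a contradiction.
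\end{proof}

\subsection{The uniqueness criterion}

\begin{theorem}\label{THMunique}
For every regular D-space the following are equivalent:
\begin{itemize}
\item[\rm(1)] $\sF\subset L^\infty(E,\fm)$.
\item[\rm(2)] $\inf_{x\in E}\cp(\{x\})>0$.
\item[\rm(3)] Every representing map is a homeomorphism of $E$ onto $E'$.
\item[\rm(4)] All regular representations are homeomorphic.
\item[\rm(5)] All representing maps are essentially equivalent.
\end{itemize}
If these conditions fail, there are exactly continuum many essential equivalence classes of representing maps. When $Z$ is polar, the conditions are also equivalent to
\begin{itemize}
\item[\rm(6)] All regular representations are essentially homeomorphic.
\end{itemize}
If $Z$ is polar and they fail, there are exactly continuum many essential homeomorphism classes.

The equivalence of {\rm(1)} and {\rm(4)} holds for every D-space, regular or not.
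\end{theorem}
\begin{proof}
By Lemma~\ref{LMbounded}, (1) and (2) are equivalent, and if they hold for $E$ they hold for every regular representation $E'$. In that case $E$ and $E'$ have no non-empty polar sets. By (P4), a representing map is then a bijection, and Lemma~\ref{LMcont} applies to it and to its inverse. This proves (3). Clearly (3) implies (4), (5) and (6).

Suppose that (1) fails. Then (4) fails by Lemma~\ref{LMstrict}. Lemmas~\ref{LMpolar} and~\ref{LMnonpolar} give at least continuum many classes, as stated. So (5) fails, and (6) fails when $Z$ is polar.

For the upper bound, attach to a representing map $j$ the algebra $L_j:=\{\varphi\circ j:\varphi\in C_\infty(E')\}$. It is the $L^\infty$-closure of a sequence in the separable space $L^2(E,\fm)$, so there are at most continuum many such algebras. If $L_{j'}=L_{j''}$, Gelfand duality gives a homeomorphism $\psi:E'\to E''$ with $\psi\circ j'=j''$ a.e., hence q.e.

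The last assertion follows because (1) and (4) are invariant under isomorphisms.
\end{proof}

\begin{remark}
The proviso on $Z$ in (6) cannot be dropped. Take $\sE=0$ on $\sF=L^2([0,1])$. Every regular representation carries a non-atomic probability measure, and its polar sets are the null sets. By Oxtoby's theorem \cite{O70}, every non-atomic Borel probability measure on a Polish space is the image of Lebesgue measure under a homeomorphic embedding of the irrationals of $(0,1)$. So (6) holds although (1) fails.
\end{remark}

For triples we obtain the sharp form of \cite[Theorem~3.6]{L23}.

\begin{theorem}\label{THMunique1}
Let $(I,\bs,\fm)$ be any triple as in \S\ref{SEC22}.
\begin{itemize}
\item[\rm(1)] If \eqref{eq:U} holds, every regular representation of \eqref{eq:form} is the image of the canonical one under a homeomorphism of $\hI$ onto the whole state space.
\item[\rm(2)] If \eqref{eq:U} fails, the regular representations of \eqref{eq:form} fall into exactly continuum many essential homeomorphism classes.
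\end{itemize}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{THMunique} to the canonical representation, and use Lemma~\ref{LMcap}.
\end{proof}

\section{Examples}\label{SEC5}

\subsection{Boundary behaviour and Bessel processes}

Condition \eqref{eq:U} holds whenever $\bs$ is bounded, by the proof of Lemma~\ref{LMcap}. It also holds for Brownian motion on $\bR$, and for the snapping out Brownian motion, the simple random walk and the Brownian motion on a Cantor set considered in \cite[\S5]{L23}. It fails if $\hI$ is unbounded in a direction in which $\hm$ has finite mass, and in particular at an entrance boundary.

For the Bessel process of dimension $\delta>0$, take $\bs'(x)=x^{1-\delta}$ and $\fm(dx)=x^{\delta-1}dx$ on $(0,\infty)$. The density of $\hm$ at $\bs(x)$ is $x^{2\delta-2}$. If $\delta\geq2$, then $\bs(0)=-\infty$ and $\fm((0,1))<\infty$, so \eqref{eq:U} fails. If $\delta<2$, then $\hI$ is a closed half-line, and \eqref{eq:U} holds exactly when $2\delta-2\geq0$. So the regular representation is unique if and only if $1\leq\delta<2$.

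\subsection{Positive recurrent diffusions}

Let $\hI=\bR$ and $\hm(\bR)<\infty$, as for the Ornstein--Uhlenbeck process. Then \emph{$E'$ is the state space of a regular representation if and only if there is a continuous injection $\gamma:\bR\to E'$ with dense range.}

Necessity is part of Theorem~\ref{THMclass1}. For sufficiency, choose a strictly increasing sequence $(t_k)_{k\in\bZ}$, unbounded in both directions, such that the $\rho$-diameter of $\gamma([t_k,t_{k+1}])$ tends to $0$ as $|k|\to\infty$. Let $\theta$ be the increasing homeomorphism of $\bR$ that maps each cell $C_k:=[k^3,(k+1)^3]$ affinely onto $[t_k,t_{k+1}]$. Then $j:=\gamma\circ\theta$ is uniformly continuous.

Given $\varepsilon>0$, the intervals in the definition of $W_\varepsilon(j)$ therefore have length at least some $\eta>0$. Choose $R$ such that $j(C_k)$ has diameter less than $\varepsilon/2$ unless $C_k\subset[-R,R]$. At most $2R/\eta+2$ of the intervals meet $[-R,R]$, and each of the others contains the interior of a cell. Hence
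\[
W_\varepsilon(j)\leq\frac{2R/\eta+2}{\eta}+\sum_{k\in\bZ}\frac1{3k^2+3k+1}<\infty ,
\]
and Theorem~\ref{THMclass1} applies. For instance, a dense winding line gives a regular representation of the Ornstein--Uhlenbeck form on every torus $\bT^d$, $2\leq d\leq\infty$.

\subsection{A birth and death process}

Let $\hJ=[1,\infty)$ and $\hm=\sum_{n\geq0}2^{-n}\delta_{2^n}$. The process is the queue with arrival rate $1/2$ and service rate $1$. The reciprocal lengths of the gaps of $\hI$ sum to $2$, so $W_\varepsilon(j)\leq2$ for every map $j$. By Theorem~\ref{THMclass1}, every injection with dense range is a representing map. Thus every infinite locally compact separable metric space carries a regular representation of this one form.

\appendix

\section{Proof of Lemma~\ref{LMmeasure}}\label{APPA}

\begin{proof}
By regularity and the Riesz representation theorem, there is a finite signed measure $\mu$ such that $\ell(f)=\int f\,d\mu$ for $f\in\sF\cap C_c(E)$.

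Let $K$ be compact and polar, and let $U\supset K$ be open. Choose $u,v_n\in\sF\cap C_c(E)$ with $1_K\leq u\leq1_U$, $1_K\leq v_n\leq1$ and $\|v_n\|\to0$. The functions $u\wedge v_n$ are bounded in $\sF$ and tend to $0$ in $L^2$. Hence they tend to $0$ weakly in $\sF$. Since
\[
|\ell(u\wedge v_n)-\mu(K)|\leq|\mu|(U\setminus K),
\]
we get $|\mu(K)|\leq|\mu|(U\setminus K)$. Shrinking $U$ gives $\mu(K)=0$. By the Hahn decomposition and inner regularity, $|\mu|$ charges no Borel polar set.

Finally, let $f\in\sF_b$. By (P1) and (P3), there are uniformly bounded $g_n\in\sF\cap C_c(E)$ with $g_n\to f$ in $\sF$ and $g_n\to\tilde f$ q.e. Dominated convergence gives $\ell(f)=\int\tilde f\,d\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF12}
Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov Processes, Time Change, and Boundary Theory}, Princeton University Press, 2012.

\bibitem{CMR94}
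Z.-Q. Chen, Z.-M. Ma and M. R\"ockner, \emph{Quasi-homeomorphisms of Dirichlet forms}, Nagoya Math. J. 136 (1994), 1--15.

\bibitem{F71a}
M. Fukushima, \emph{Regular representations of Dirichlet spaces}, Trans. Amer. Math. Soc. 155 (1971), 455--473.

\bibitem{F71b}
M. Fukushima, \emph{Dirichlet spaces and strong Markov processes}, Trans. Amer. Math. Soc. 162 (1971), 185--224.

\bibitem{F99}
M. Fukushima, \emph{On semi-martingale characterizations of functionals of symmetric Markov processes}, Electron. J. Probab. 4 (1999), no.~18, 1--32.

\bibitem{FOT11}
M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GHKLW15}
A. Georgakopoulos, S. Haeseler, M. Keller, D. Lenz and R. K. Wojciechowski, \emph{Graphs of finite measure}, J. Math. Pures Appl. 103 (2015), 1093--1131.

\bibitem{HKT12}
M. Hinz, D. Kelleher and A. Teplyaev, \emph{Measures and Dirichlet forms under the Gelfand transform}, arXiv:1212.1099.

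\bibitem{K95}
A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{L21}
L. Li, \emph{Hunt's hypothesis and symmetrization for general 1-dimensional diffusions}, arXiv:2107.06163.

\bibitem{L22}
L. Li, \emph{On diffusions with discontinuous scales}, arXiv:2208.02719.

\bibitem{L23}
L. Li, \emph{Dirichlet form approach to diffusions with discontinuous scale}, arXiv:2303.07574.

\bibitem{L24}
L. Li, \emph{Dirichlet form approach to one-dimensional Markov processes with discontinuous scales}, J. Math. Soc. Japan, advance publication (2024), doi:10.2969/jmsj/92649264.

\bibitem{LY19}
L. Li and J. Ying, \emph{On symmetric linear diffusions}, Trans. Amer. Math. Soc. 371 (2019), 5841--5874.

\bibitem{O70}
J. C. Oxtoby, \emph{Homeomorphic measures in metric spaces}, Proc. Amer. Math. Soc. 24 (1970), 419--423.

\bibitem{S79}
D. Sch\"utze, \emph{One-dimensional diffusions with discontinuous scale}, Z. Wahrsch. Verw. Gebiete 49 (1979), 97--104.

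\end{thebibliography}

\end{document}
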